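\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tphi}{\widetilde{\phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf Gaussian estimates in dimension $1$\\ from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Nadin's two-sided Gaussian estimates for $u_t-(a(x)u_x)_x=r(x)u$ on $\R$, and for the associated canonical equation $\nu p_t-(\nu a p_x)_x+Wp_x=0$. The coefficients are bounded and measurable, and the constants for the canonical equation do not depend on $W$. In the variable $\int_0^x\nu-Wt$ the drift disappears. The mass carried by an interval, as a function of its two endpoints, then solves a nondivergence equation in a half-plane, and each Gaussian bound follows by comparison with one explicit function. No heat kernel estimate, Harnack inequality, entropy argument or iteration is used.
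\end{abstract}

\noindent {\bf Key-words:} Gaussian estimates, maximum principle, doubling of variables, corrector, generalized eigenfunctions.

\smallskip

\noindent {\bf AMS classification:} 35K08; 35K10; 35B50

\section{Introduction and main result}

\subsection{State of the art on Gaussian estimates}

We are interested in the fundamental solution $U(t,x,y)$ of
\begin{equation}\label{eq:parab}
u_t-\big(a(x)u_x\big)_x=r(x)u,\qquad t>0,\ x\in\R,
\end{equation}
where $a$ and $r$ are measurable and, for some $\mu\geq1$,
\begin{equation}\label{hyp}
|r|\leq\mu,\qquad 1/\mu\leq a\leq\mu\qquad\hbox{a.e. in }\R.
\end{equation}
For $r\equiv0$, two-sided Gaussian bounds on $U$ go back to Aronson \cite{Aronson}. A second proof, built on the ideas of Nash \cite{Nash}, is due to Fabes and Stroock \cite{FS}. For general $r$, one divides $u$ by a positive solution that grows exponentially in time, and arrives at the \emph{canonical equation}
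\begin{equation}\label{eq:canonical}
\nu(x)p_t-\big(\nu(x)a(x)p_x\big)_x+Wp_x=0,\qquad t>0,\ x\in\R,
\end{equation}
with a constant $W$. Results of Norris \cite{Norris} give Gaussian bounds for \eqref{eq:canonical} when $\nu-1$ has a bounded primitive, and in particular in periodic media.

Nadin \cite{Nadin} removed this restriction by measuring distances with a corrector $T$. His proof, the only one we know, adapts the scheme of Fabes and Stroock to $T$ and to an adjoint corrector. The upper bound comes from Nash's inequality and an iteration over weighted $L^{2^j}$ norms. The lower bound uses the upper bound, an entropy estimate, a spectral gap inequality and a chain of near-diagonal estimates.

Our purpose is to prove the same theorems by elementary means. There are two steps.
\begin{itemize}
\item In the variable $\int_0^x\nu-Wt$, equation \eqref{eq:canonical} becomes $q_t=(Aq_z)_z$, with a time-dependent coefficient whose bounds do not involve $W$. The corrector is needed only to restate the result at the end.
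\item The function $w(t,x,y)=\int_y^xq(t,z)\,dz$ solves a nondivergence equation in $\{x>y\}$. It vanishes on the diagonal, and its slope there is $q$. One supersolution and one subsolution bound this slope from above and from below.
\end{itemize}
Aronson's theorem allows time-dependent coefficients and could be quoted in place of the second step. We do not use it: Sections \ref{sec:upper} and \ref{sec:lower} prove what is needed directly.

The tools are classical. Adding a space variable, so that a gradient estimate becomes a boundary estimate accessible to barriers, is Kruzhkov's method \cite{Kruzhkov}; see also Andrews and Clutterbuck \cite{AC}. Optimizing an exponential weight is familiar from Davies \cite{Davies}. Our subsolution is of the kind used to prove Hopf's boundary lemma, and $\int_0^x\nu$ is the usual mass coordinate. What is new, to our knowledge, is the reduction of \eqref{eq:canonical} to a driftless equation and the use of Kruzhkov's method to obtain both Gaussian bounds. The statements below, and the passage from \eqref{eq:parab} to \eqref{eq:canonical}, are taken from \cite{Nadin}, but no result of that paper is used in the proofs.

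\subsection{Statement of the result for the canonical equation}

Let $W\in\R$, and let $a$ and $\nu$ be measurable with
\begin{equation}\label{hyp:can}
1/\mu\leq\nu\leq\mu,\qquad 1/\mu\leq a\leq\mu\qquad\hbox{a.e. in }\R.
\end{equation}
We write $P(t,x,y)$ for the fundamental solution of \eqref{eq:canonical} with initial datum $\delta_y/\nu$.

\begin{thm}[{\cite[Theorem 1.1]{Nadin}}]\label{thm:can}
Under \eqref{hyp:can}, there is $C>0$, depending on $\mu$ alone, such that for all $t>0$ and $x,y\in\R$,
\begin{equation}\label{eq:main}
\frac{1}{C\sqrt t}\,e^{-C|T(x)-T(y)-Wt|^2/t}\leq P(t,x,y)\leq\frac{C}{\sqrt t}\,e^{-|T(x)-T(y)-Wt|^2/(Ct)}.
\end{equation}
The same estimate holds with $S(x):=\int_0^x\nu$ in place of $T$.
\end{thm}

Here $T$ is the following corrector.

\begin{prop}\label{prop:T}
If $W\neq0$, the problem
\begin{equation}\label{eq:T}
-(a\nu T')'+WT'=W\nu\ \hbox{ in }\R,\qquad T(0)=0,
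\end{equation}
has exactly one solution with $T(x)/|x|$ bounded. It satisfies $\mu^{-5}\leq T'\leq\mu^5$.
\end{prop}

If $W=0$, every multiple of $\int_0^x1/(a\nu)$ solves \eqref{eq:T}. In that case $T$ denotes any solution with $\mu^{-5}\leq T'\leq\mu^5$, for instance $\int_0^x1/(a\nu)$ itself.

\subsection{Statement of the result for the original equation}

Set
$$
\underline\gamma:=\sup_{\varphi\in H^1(\R)\setminus\{0\}}\frac{\int_\R\big(r\varphi^2-a(\varphi')^2\big)}{\int_\R\varphi^2}.
$$
For $\gamma>\underline\gamma$, let $\phi_\gamma$ and $\tphi_\gamma$ be the positive solutions of
\begin{equation}\label{eq:phi}
(a\phi')'+(r-\gamma)\phi=0\ \hbox{ in }\R
\end{equation}
that equal $1$ at the origin and tend to $0$ at $+\infty$ and at $-\infty$ respectively. Let $\dot\phi_\gamma:=\partial_\gamma\phi_\gamma$. We check in Section \ref{sec:original} that these functions are well defined, and that the Wronskian
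$$
W_\gamma:=a\big(\tphi_\gamma'\phi_\gamma-\phi_\gamma'\tphi_\gamma\big)
$$
is a positive constant. The main theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.5]{Nadin}}]\label{thm:princ}
Assume \eqref{hyp}. Let $\gamma>\underline\gamma$, $W:=W_\gamma$ and $T_\gamma:=-W\dot\phi_\gamma/\phi_\gamma$. There is $C>0$, depending only on $\mu$, $\gamma$ and $\underline\gamma$, such that for all $t>0$ and $x,y\in\R$,
$$
\frac{e^{-C|T_\gamma(x)-T_\gamma(y)-Wt|^2/t}}{C\sqrt t}
\leq e^{-\gamma t}\,\frac{\phi_\gamma(y)}{\phi_\gamma(x)}\,U(t,x,y)
\leq\frac{Ce^{-|T_\gamma(x)-T_\gamma(y)-Wt|^2/(Ct)}}{\sqrt t}.
$$
\end{thm}

\subsection{Solutions and fundamental solutions}

Solutions are weak solutions in the energy class $C_tL^2_x\cap L^2_tH^1_x$ on bounded time intervals. We take three textbook facts for granted \cite{LSU,LM,Ouhabaz}.
\begin{itemize}
\item[(a)] An equation $m(x)f_t=(Af_x+B_1f)_x+B_2f_x+B_3f$ with bounded measurable coefficients and $\inf m,\ \inf A>0$ has a unique solution for each datum in $L^2(\R)$, and the energy identity holds.
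\item[(b)] The solution of $f_t=(Af_x)_x$ is smooth up to $t=0$ if the datum is in $C_c^\infty(\R)$ and $A$ is smooth with bounded derivatives.
\item[(c)] If the coefficients in (a) do not depend on time, the solution operators $E_t$ form an analytic semigroup on $L^2(m\,dx)$. For $t>0$, both $E_t$ and $E_t^*$ are bounded from $L^2$ to $H^1$.
\end{itemize}
Since $H^1(\R)\subset C^{1/2}(\R)$, fact (c) gives $E_{t/2}f(x)=\langle k_x,f\rangle$ and $E_{t/2}^*f(y)=\langle k_y^*,f\rangle$, with $k_x,k^*_y\in L^2$ depending continuously on $x$ and $y$. Hence $E_t$ has the continuous kernel $\langle k_x,k_y^*\rangle$. The fundamental solutions $U$ and $P$ are these kernels:
$$
u(t,x)=\int_\R U(t,x,y)u_0(y)\,dy,\qquad p(t,x)=\int_\R P(t,x,y)p_0(y)\nu(y)\,dy.
$$

\section{The function $T$ and the removal of the drift}

\subsection{Properties of $T$}

\begin{proof}[Proof of Proposition \ref{prop:T}]
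Replacing $T(x)$ by $-T(-x)$ and reflecting the coefficients changes the sign of $W$, so let $W>0$. With $b:=W/(a\nu)$ and $J:=a\nu T'$, the equation reads $J'=b(J-a\nu^2)$. One solution is
\begin{equation}\label{eq:J}
J(x)=\int_x^\infty(a\nu^2)(z)\,b(z)\,e^{-\int_x^zb}\,dz.
\end{equation}
This is an average of $a\nu^2$ against a probability density. Thus $\mu^{-3}\leq J\leq\mu^3$ and $\mu^{-5}\leq T'\leq\mu^5$. Any other solution differs from \eqref{eq:J} by a nonzero multiple of $e^{\int_0^xb}$, and then $T$ grows exponentially at $+\infty$.
\end{proof}

\begin{lem}\label{lem:ST}
Let $D_T:=|T(x)-T(y)-Wt|$ and $D_S:=|S(x)-S(y)-Wt|$. Then
$$
D_S\leq\mu^6(D_T+2\sqrt t)\qquad\hbox{and}\qquad D_T\leq\mu^6(D_S+2\sqrt t).
$$
\end{lem}

\begin{proof}
Suppose that $|W|\sqrt t\geq1$. Integrating \eqref{eq:T} gives $W(T-S)=J-J(0)$, so $|D_T-D_S|\leq\mu^3/|W|\leq\mu^3\sqrt t$. Otherwise $|Wt|\leq\sqrt t$, and the claim follows from $\mu^{-6}\leq T'/S'\leq\mu^6$.
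\end{proof}

\subsection{Reduction to an equation without drift}

The following estimate is proved in Sections \ref{sec:upper} and \ref{sec:lower}.

\begin{prop}\label{prop:model}
Let $A$ be measurable on $(0,1)\times\R$, with $1\leq A\leq\Lambda$. Let $q_0\in L^2(\R)$ be nonnegative, supported in $[-1,1]$ and of integral $1$. Then the solution of
\begin{equation}\label{eq:q}
q_t=\big(A(t,z)q_z\big)_z,\qquad q(0,\cdot)=q_0,
\end{equation}
satisfies, for a.e. $z\in\R$,
\begin{equation}\label{eq:model}
5^{-\Lambda}e^{-7(|z|+\Lambda)^2}\leq q(1,z)\leq(2+|z|)\,e^{(2|z|-z^2)/(4\Lambda)}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:can}]
The change of variable $s=S(x)$ is bi-Lipschitz, with $ds=\nu\,dx$ and $\partial_x=\nu\partial_s$. It turns the weak formulation of \eqref{eq:canonical} into that of
$$
p_t+Wp_s=(a\nu^2p_s)_s,
$$
where the drift is a constant. Fix $t_0>0$ and $y\in\R$, let $\ell:=\sqrt{t_0/\mu^3}$, and define
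$$
q(t,z):=\ell\,p(t_0t,x),\qquad\hbox{where}\quad S(x)=S(y)+Wt_0t+\ell z.
$$
Then $q$ solves \eqref{eq:q} with $A(t,z)=\mu^3(a\nu^2)(x)\in[1,\mu^6]$, and $\int q(0,z)\,dz=\int p_0\nu\,dx$.

Take a bounded $p_0\geq0$ with $\int p_0\nu=1$, supported in a small neighbourhood of $y$. Proposition \ref{prop:model} applies with $\Lambda=\mu^6$. By continuity, $\ell\,p(t_0,x)$ lies between the two sides of \eqref{eq:model} for every $x$, where
$$
z=\mu^{3/2}\,\frac{S(x)-S(y)-Wt_0}{\sqrt{t_0}}.
$$
As the support of $p_0$ shrinks to $y$, we obtain the same bounds for $\ell P(t_0,x,y)$. The two sides of \eqref{eq:model} lie between $C^{-1}e^{-Cz^2}$ and $Ce^{-z^2/C}$ for some $C=C(\mu)$. This proves \eqref{eq:main} with $S$ in place of $T$. By Lemma \ref{lem:ST}, the quantities $1+D_S^2/t$ and $1+D_T^2/t$ are comparable, with constants depending only on $\mu$, and \eqref{eq:main} follows.
\end{proof}

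\section{The upper bound}\label{sec:upper}

\subsection{Doubling the space variable}

It suffices to prove Proposition \ref{prop:model} for data as in (b). Indeed, let $A_n\to A$ a.e. and $q_{0,n}\to q_0$ in $L^2$ be such data, satisfying the same hypotheses as $A$ and $q_0$, and let $q_n$ be the corresponding solutions. The energy identity for $q_n-q$ and dominated convergence give
$$
\|q_n(1)-q(1)\|_2^2\leq\|q_{0,n}-q_0\|_2^2+\frac12\int_0^1\!\!\int_\R(A_n-A)^2q_z^2\ \longrightarrow\ 0,
$$
so \eqref{eq:model} passes to the limit.

Assume therefore that $q$ is smooth. In this section and the next, $x$ and $y$ are two copies of the variable $z$. On $\Omega:=\{(t,x,y):0\leq t\leq1,\ x\geq y\}$, set
$$
w(t,x,y):=\int_y^xq(t,z)\,dz,\qquad L:=\partial_t-A_1\partial_{xx}-A_2\partial_{yy},
$$
where $A_1:=A(t,x)$ and $A_2:=A(t,y)$. Integrating \eqref{eq:q} over $(y,x)$ gives
$$
w_t=A_1q_z(t,x)-A_2q_z(t,y),\qquad\hbox{that is,}\qquad Lw=0.
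$$
Moreover $w=0$ on the diagonal $\{x=y\}$, and
\begin{equation}\label{eq:init}
\mathbf 1_{\{x\geq1,\ y\leq-1\}}\leq w(0,x,y)\leq\mathbf 1_{\{x>-1\}}.
\end{equation}
We also have $|w|\leq\|q_0\|_2\sqrt{x-y}$, which gives the growth condition in both applications of the following maximum principle.

\begin{lem}\label{lem:max}
Let $v$ be smooth on $\Omega$, with $Lv\geq0$ and $v\geq-M(1+|x|+|y|)$ for some $M$. If $v\geq0$ for $t=0$ and for $x=y$, then $v\geq0$ on $\Omega$.
\end{lem}

\begin{proof}
For $\e>0$, the function $v_\e:=v+\e(x^2+y^2+5\Lambda t)$ attains its minimum on $\Omega$, and $Lv_\e>0$. A negative minimum would be attained at a point with $t>0$ and $x>y$, where $Lv_\e\leq0$. Hence $v_\e\geq0$, and we let $\e\to0$.
\end{proof}

\subsection{A supersolution}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:model}]
For $\alpha\geq0$, let $K:=1+\Lambda\alpha$ and
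$$
\overline w:=2e^{\alpha(x+1)+\Lambda\alpha^2t}\,(1-E),\qquad E:=e^{-K(x-y+1-t)}.
$$
On $\Omega$ we have $0<E\leq1$, so $\overline w\geq0$, and
\begin{align*}
\frac{L\overline w}{2e^{\alpha(x+1)+\Lambda\alpha^2t}}
&=(\Lambda-A_1)\alpha^2(1-E)+KE\big((A_1+A_2)K-2\alpha A_1-1\big)\\
&\geq KE\,(2K-2\Lambda\alpha-1)=KE>0.
\end{align*}
For $t=0$ and $x>-1$, we have $\overline w\geq2(1-e^{-1})>1$. By \eqref{eq:init} and Lemma \ref{lem:max}, $w\leq\overline w$ on $\Omega$. In particular, for $z\in\R$ and $h>0$,
$$
\int_{z-h}^zq(1,\cdot)\leq2e^{\alpha(z+1)+\Lambda\alpha^2}\big(1-e^{-Kh}\big).
$$
Dividing by $h$ and letting $h\to0$, we get $q(1,z)\leq2Ke^{\alpha(z+1)+\Lambda\alpha^2}$. For $z\leq0$, the choice $\alpha=|z|/(2\Lambda)$ gives the upper bound in \eqref{eq:model}. The case $z\geq0$ follows, since the hypotheses are invariant under $z\mapsto-z$.
\end{proof}

\section{The lower bound}\label{sec:lower}

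We use a radial subsolution that is positive on a disc. The disc starts inside the quadrant where $w(0,\cdot,\cdot)=1$, and it reaches the diagonal at time $1$, at the point $(z,z)$.

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:model}]
Fix $z\in\R$. Let $R:=4(|z|+\Lambda)$, and write $X:=x-z-R$, $Y:=y-z+R$ and $\sigma:=1+4t\in[1,5]$. Define
$$
\Gamma:=\sigma^{-\Lambda}e^{-(X^2+Y^2)/\sigma},\qquad\theta:=5^{-\Lambda}e^{-2R^2/5}.
$$
Then $0<\Gamma\leq1$, and
$$
\frac{L\Gamma}{\Gamma}=\frac{2(A_1+A_2-2\Lambda)}{\sigma}+\frac{4(1-A_1)X^2+4(1-A_2)Y^2}{\sigma^2}\leq0.
$$
Let us check that $\Gamma-\theta\leq w$ on the parabolic boundary of $\Omega$.
\begin{itemize}
\item On the diagonal, $X^2+Y^2\geq2R^2$. The function $\sigma\mapsto\sigma^{-\Lambda}e^{-2R^2/\sigma}$ increases on $[1,5]$, because $2R^2\geq5\Lambda$. Hence $\Gamma\leq\theta$.
\item For $t=0$, $x\geq1$ and $y\leq-1$, we have $\Gamma\leq1=w$.
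\item For $t=0$ and all other $(x,y)$, one of $|X|$ and $|Y|$ is at least $R-|z|-1\geq3R/4$. Since $\Lambda\ln5\leq R^2/8$ and $\frac25+\frac18<\frac9{16}$, we get $\Gamma\leq e^{-9R^2/16}\leq\theta$, while $w\geq0$.
\end{itemize}
Lemma \ref{lem:max} now gives $w\geq\Gamma-\theta$ on $\Omega$. At the point $(1,z+h,z-h)$, with $h>0$, this reads
$$
\int_{z-h}^{z+h}q(1,\cdot)\geq5^{-\Lambda}\Big(e^{-2(R-h)^2/5}-e^{-2R^2/5}\Big).
$$
Dividing by $2h$ and letting $h\to0$, we obtain
$$
q(1,z)\geq\frac{2R}{5}\,\theta\geq\theta\geq5^{-\Lambda}e^{-7(|z|+\Lambda)^2}.\qedhere
$$
\end{proof}

\section{Proof of the estimates for the original equation}\label{sec:original}

We assume \eqref{hyp}, fix $\gamma>\underline\gamma$, and drop the index $\gamma$ from $\phi$, $\tphi$ and $W$. All the properties of these objects will be read off the Green function of \eqref{eq:phi}.

\subsection{The eigenfunctions and the invariant measure}

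Let $Q(\varphi,\psi):=\int_\R\big(a\varphi'\psi'+(\gamma-r)\varphi\psi\big)$. We have
$$
(\gamma-\underline\gamma)\|\varphi\|_2^2\leq Q(\varphi,\varphi),\qquad\mu^{-1}\|\varphi'\|_2^2\leq Q(\varphi,\varphi)+(|\gamma|+\mu)\|\varphi\|_2^2.
$$
Hence $\kappa^{-1}\|\varphi\|_{H^1}^2\leq Q(\varphi,\varphi)\leq\kappa\|\varphi\|_{H^1}^2$ for some $\kappa=\kappa(\mu,\gamma,\underline\gamma)\geq1$. By Riesz's theorem, for each $y$ there is a unique $g_y\in H^1(\R)$ with $Q(g_y,\varphi)=\varphi(y)$ for all $\varphi\in H^1(\R)$. Since $\sup_{\varphi\neq0}\varphi(y)^2/\|\varphi\|_{H^1}^2=1/2$,
\begin{equation}\label{eq:diag}
g_y(y)=\sup_{\varphi\neq0}\frac{\varphi(y)^2}{Q(\varphi,\varphi)}\in\Big[\frac1{2\kappa},\frac\kappa2\Big]\qquad\hbox{for all }y\in\R.
\end{equation}

\begin{lem}\label{lem:nu}
The functions $\phi$ and $\tphi$ exist and are unique, and $W$ is a positive constant. The product $\nu:=\phi\tphi$ satisfies $\kappa^{-2}\leq\nu\leq\kappa^2$.
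\end{lem}

\begin{proof}
Let $\phi$ be the solution of \eqref{eq:phi} on $\R$ that equals $g_0/g_0(0)$ on $[0,\infty)$. It belongs to $H^1(0,\infty)$, so it tends to $0$ at $+\infty$. If $\phi(y)=0$ for some $y$, testing \eqref{eq:phi} against $\varphi:=\phi\mathbf 1_{(y,\infty)}\in H^1(\R)$ gives $Q(\varphi,\varphi)=0$. Then $\phi$ vanishes on $(y,\infty)$, hence on $\R$, contradicting $\phi(0)=1$. Thus $\phi>0$. We construct $\tphi$ in the same way from $(-\infty,0]$, and \eqref{eq:phi} gives $W'=0$.

The function $G(x):=\phi(\max\{x,y\})\,\tphi(\min\{x,y\})$ belongs to $H^1(\R)$. It solves \eqref{eq:phi} away from $y$, and $aG'$ jumps by $-W$ at $y$. Therefore
\begin{equation}\label{eq:green}
\phi(\max\{x,y\})\,\tphi(\min\{x,y\})=Wg_y(x).
\end{equation}
Taking $x=y=0$ gives $W=1/g_0(0)>0$. Taking $x=y$ gives $\nu(y)=g_y(y)/g_0(0)$, and the bounds on $\nu$ follow from \eqref{eq:diag}.

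Finally, $\phi$ and $\tphi$ span the solutions of \eqref{eq:phi}, and $\tphi=\nu/\phi\to\infty$ at $+\infty$. This proves the uniqueness of $\phi$, and that of $\tphi$ is symmetric.
\end{proof}

In particular, $a$ and $\nu$ satisfy \eqref{hyp:can} with $\max\{\mu,\kappa^2\}$ in place of $\mu$.

\subsection{The derivative $\dot\phi_\gamma$}

\begin{lem}\label{lem:dot}
The derivative $\dot\phi=\partial_\gamma\phi_\gamma$ exists, and $T_\gamma=-W\dot\phi/\phi$ is the corrector of Proposition \ref{prop:T} associated with $a$, $\nu$ and $W$.
\end{lem}

\begin{proof}
The function $g_y$ is the preimage of $\delta_y$ under the isomorphism $-\partial_xa\partial_x+\gamma-r$ from $H^1$ to $H^{-1}$, which is affine in $\gamma$. So $g_y\in H^1$ depends smoothly on $\gamma>\underline\gamma$. For $y\leq0$, \eqref{eq:green} shows that $\phi=g_y/g_y(0)$ on $[y,\infty)$. Hence $\gamma\mapsto\phi_\gamma$ is smooth with values in $H^1(y,\infty)$, for every $y$. Differentiating \eqref{eq:phi}, we find
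$$
(a\dot\phi')'+(r-\gamma)\dot\phi=\phi,\qquad\dot\phi(0)=0.
$$
Thus $Z:=a(\dot\phi'\phi-\phi'\dot\phi)$ satisfies $Z'=\phi^2$. As $Z\in L^1(0,\infty)$, it follows that $Z(x)=-\int_x^\infty\phi^2$. Since $\big(\ln(\tphi/\phi)\big)'=W/(a\nu)=b$, we conclude that
$$
(a\nu T_\gamma')(x)=W\,\frac{\tphi(x)}{\phi(x)}\int_x^\infty\phi^2=\int_x^\infty W\nu(z)\,e^{-\int_x^zb}\,dz.
$$
This is \eqref{eq:J}, and $T_\gamma(0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:princ}}

\begin{proof}[Proof of Theorem \ref{thm:princ}]
Let $u$ solve \eqref{eq:parab} with a compactly supported datum $u_0\in L^2$. Let $p$ solve \eqref{eq:canonical} with $\nu=\phi\tphi$, $W=W_\gamma$ and $p_0=u_0/\phi$, and set $v:=e^{\gamma t}\phi p$. By \eqref{eq:phi} and the definition of $W$, in the weak sense,
$$
\tphi\,\big(v_t-(av_x)_x-rv\big)=e^{\gamma t}\big(\nu p_t-(a\nu p_x)_x+Wp_x\big)=0.
$$
Gronwall's lemma applied to \eqref{eq:phi} shows that $\phi$ and $\phi'$ grow at most exponentially. So, for large $k$, the function $e^{-k|x|}(v-u)$ is in the energy class. It solves an equation of type (a) with zero datum, and hence $v=u$. In terms of kernels,
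$$
U(t,x,y)=e^{\gamma t}\,\frac{\phi(x)}{\phi(y)}\,\nu(y)\,P(t,x,y).
$$
The factor $\nu(y)$ lies in $[\kappa^{-2},\kappa^2]$ by Lemma \ref{lem:nu}. Theorem \ref{thm:can} bounds $P$, with $T=T_\gamma$ by Lemma \ref{lem:dot}. This completes the proof.
\end{proof}

\section{Conclusion}

The argument explains why the constant in Theorem \ref{thm:can} is independent of $W$: the drift only translates the diffusion coefficient, and the two barriers use nothing but its upper and lower bounds. It also shows that $T_\gamma$ may be replaced in Theorem \ref{thm:princ} by the simpler function $\int_0^x\phi_\gamma\tphi_\gamma$. The H\"older estimate obtained in \cite{Nadin} as a byproduct plays no role in these theorems, and we have not revisited it.

Both steps are specific to the line. There, a single change of variable makes the measure $\nu\,dx$ uniform and the drift constant, and the primitive of a solution in divergence form solves an equation in nondivergence form. The multi-dimensional question raised in \cite{Nadin} is therefore not addressed by this method.

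\end{document}
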